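\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\pdim}{p.dim}
\DeclareMathOperator{\defect}{def}
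\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\op}{\mathrm{op}}
\newcommand{\stmod}{\underline{\mathrm{mod}}\text{-}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[The defect of higher Auslander algebras]{The defect of higher Auslander algebras and graded Cartan determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the defect of a higher Auslander algebra is determined by its global dimension and its base algebra, whenever the base algebra is connected, selfinjective and graded with nonzero Gorenstein parameter. Hence all basic $d$-cluster-tilting modules over such an algebra have the same number of summands, and we give a formula for this number. The proof rests on a theorem about all algebras of finite global dimension in characteristic zero: the graded Cartan determinant of an arbitrary $\Z$-grading is constant. In positive characteristic, we determine all blocks of finite groups which have a $d$-cluster-tilting module with $d\geq2$. For $d\geq 3$ the number of its summands is the number of irreducible characters of the block.
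\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Iyama's higher Auslander correspondence \cite{Iy} describes the algebras $\Gamma$ with
\begin{align}\label{eq:HA}
\gldim\Gamma\leq d+1\leq\domdim\Gamma
\end{align}
as the algebras $\End_\Lambda(M)$, where $M$ is a $d$-cluster-tilting module over an algebra $\Lambda$. We call $\Lambda$ the \emph{base algebra} of $\Gamma$. For $d=1$ the base algebra determines $\Gamma$ up to Morita equivalence. For $d\geq2$ it does not, and one wants to know what the different higher Auslander algebras over $\Lambda$ have in common. Iyama showed in \cite[\S5]{Iy} that for $d=2$ they are derived equivalent, and raised the corresponding problem for larger $d$. Its most basic part is numerical:
\begin{center}
\emph{do all basic $d$-cluster-tilting $\Lambda$-modules have the same number of summands?}
\end{center}
The argument for $d=2$ shows that $\Hom_\Lambda(M,M')$ is a tilting module, and it does not carry over to $d\geq3$.

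This is a question about the \emph{defect} $\defect\Gamma$, that is, the number of indecomposable injective $\Gamma$-modules which are not projective \cite{MMZ}. Indeed, writing $\rank$ for the number of simple modules, we have $\rank\Gamma=\rank\Lambda+\defect\Gamma$. For Nakayama algebras, Sen \cite{Sen} and Sen, Todorov and Zhu \cite{STZ} found that rank, defect and global dimension are closely tied. They arrange the higher Auslander algebras in chains, in which each step keeps the defect, adds it to the rank, and adds two to the global dimension. Their method depends on uniserial modules. Our first result is an exact relation between the same three numbers, with no assumption on the representation type.

The \emph{Gorenstein parameter} of a $\Z$-graded selfinjective algebra is the average degree of the socles of its indecomposable projective modules, generated in degree zero. It is positive for every nontrivial nonnegative grading.

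\begin{customthm}{A}\label{thmA}
Let $\Lambda$ be a connected selfinjective algebra over an algebraically closed field of characteristic zero, with a $\Z$-grading of Gorenstein parameter $a\neq0$. Let $d\geq 2$, let $M$ be a basic $d$-cluster-tilting module, and put $\Gamma=\End_\Lambda(M)$. Then:
\begin{enumerate}
\item there is a rational number $\omega\neq0$ such that the $n$-th syzygies of the simple $\Lambda$-modules lie in degrees $n\omega+O(1)$;
\item the number $\kappa=a/\omega$, which depends neither on $M$ nor on $d$, satisfies
\[
\gldim\Gamma\cdot\defect\Gamma=\kappa\cdot\rank\Gamma .
\]
\end{enumerate}
In particular, every basic $d$-cluster-tilting $\Lambda$-module has exactly
\[
\frac{d+1}{d+1-\kappa}\,\rank\Lambda
\]
indecomposable summands.
\end{customthm}

Theorem \ref{thmA} applies to all connected non-simple selfinjective algebras given by homogeneous relations, to trivial extensions, and to selfinjective higher preprojective algebras. The count was known in families where the cluster-tilting modules can be described, such as selfinjective Nakayama algebras \cite{DI} and, for $d=2$, preprojective algebras \cite{GLS}. Our proof needs no such description. It also covers the dominant Auslander-regular algebras of \cite{CIM}; see Theorem \ref{thm:average}.

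The main difficulty is the following. The module $M$ is gradable, so $\Gamma$ is $\Z$-graded, but nothing guarantees that this grading can be chosen nonnegative. By Eilenberg's argument \cite{Ei}, the graded Cartan matrix $C_\Gamma(q)$ has determinant $\pm q^r$ for some integer $r$, and Theorem \ref{thmA} comes down to $r=0$. For nonnegative gradings this is immediate, since $C_\Gamma(q)$ and its inverse both have polynomial entries. That observation underlies Wilson's work \cite{Wi} on the Cartan determinant conjecture; see also \cite{FZ,Ig}. We remove the positivity assumption.

\begin{customthm}{B}\label{thmB}
Let $\Gamma$ be an algebra of finite global dimension over an algebraically closed field of characteristic zero. For every $\Z$-grading of $\Gamma$, the determinant of $C_\Gamma(q)$ is independent of $q$.
\end{customthm}

We deduce Theorem \ref{thmB} from a trace formula for derivations, Theorem \ref{thm:trace}. Its proof uses a chain level form of Lenzing's trace argument \cite{Le} to contract the Hochschild complex of $\Gamma$. It then computes one trace in two ways. The identity which allows this, Lemma \ref{lem:torus}, is an elementary case of the symmetry of iterated traces studied by Ben-Zvi and Nadler \cite{BN} and by Campbell and Ponto \cite{CP}.

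For group algebras, lifting to characteristic zero can take the place of a grading. Erdmann and Holm \cite{EH} showed that a block with a cluster-tilting module has complexity at most one. The blocks of finite representation type are covered by a criterion of Darp\"o and Iyama \cite{DI}, and B\"ohmler and Marczinzik \cite{BM} found one example of infinite type. We complete the classification.

\begin{customthm}{C}\label{thmC}
Let $B$ be a block of a finite group over an algebraically closed field of characteristic $p$, with defect group $D\neq1$, and let $d\geq2$. Then $B$ has a $d$-cluster-tilting module if and only if one of the following holds:
\begin{enumerate}
\item $|D|=p$, $\rank B=p-1$ and $d=2p-3$;
\item $|D|=7$, $\rank B\in\{3,6\}$ and $d=2$;
\item $D$ is quaternion of order $8$, $\rank B=3$ and $d=3$.
\end{enumerate}
If $d\geq3$, the number of summands of any basic $d$-cluster-tilting $B$-module equals the number of ordinary irreducible characters of $B$.
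\end{customthm}

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and collects known facts. Section \ref{sec:trace} contains the trace formula and the proof of Theorem \ref{thmB}. Theorem \ref{thmA} is proved in Section \ref{sec:defect}, followed by examples. Section \ref{sec:blocks} treats blocks and ends with the cases of the numerical question that we do not settle.

\section{Preliminaries}\label{sec:prelim}

Algebras are finite dimensional over an algebraically closed field $\K$. Modules are finite dimensional right modules. Outside Section \ref{sec:blocks}, algebras are taken to be basic.

\subsection{Algebras characterized by dominant dimension}

A $\Lambda$-module $M$ is \emph{$d$-cluster-tilting} if
\begin{align*}
\add M&=\{X\mid \Ext^i_\Lambda(M,X)=0\text{ for }0<i<d\}\\
&=\{X\mid \Ext^i_\Lambda(X,M)=0\text{ for }0<i<d\}.
\end{align*}
In that case $\Gamma=\End_\Lambda(M)$ satisfies \eqref{eq:HA} by \cite{Iy}.

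An algebra of finite global dimension is \emph{dominant Auslander-regular} if the injective dimension of each indecomposable projective module is at most its dominant dimension. Algebras satisfying \eqref{eq:HA} are of this kind. Write $P_i$, $I_i$, $S_i$ for the indecomposable projective, indecomposable injective and simple modules.

\begin{proposition}[{\cite[Proposition 2.2]{CIM}}]\label{prop:CIM}
Let $\Gamma$ be dominant Auslander-regular and put $d_i=\pdim I_i$. There is a permutation $\varphi$ of the vertices such that the minimal projective resolution of $I_i$ has the form
\[
0\to P_{\varphi(i)}\to Q_{d_i-1}\to\cdots\to Q_0\to I_i\to0
\]
with all $Q_j$ projective-injective.
\end{proposition}

If $\Gamma$ satisfies \eqref{eq:HA}, every nonzero $d_i$ equals $d+1$. Hence
\begin{align}\label{eq:sumd}
\sum_i d_i=(d+1)\defect\Gamma .
\end{align}

\subsection{Gradings}
All gradings are by $\Z$, and negative degrees are allowed. The shift is $X\sh{j}_i=X_{i-j}$. We use the standard facts in \cite{GG}. The radical of a graded algebra is homogeneous, and a complete set of primitive orthogonal idempotents $e_1,\dots,e_s$ can be chosen in degree zero. Minimal projective resolutions of graded modules are graded. Two gradings of an indecomposable module agree up to isomorphism and shift.

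The \emph{graded Cartan matrix} $C_\Gamma(q)$ has entries
\[
C_{ij}(q)=\sum_{n\in\Z}\dim(e_i\Gamma_ne_j)\,q^n.
\]
If $\gldim\Gamma<\infty$, the graded projective resolutions of the simple modules give an inverse of $C_\Gamma(q)$ over $\Z[q,q^{-1}]$. Therefore
\begin{align}\label{eq:unit}
\det C_\Gamma(q)=\pm q^r\quad\text{for some }r\in\Z.
\end{align}

The next lemma is known, compare \cite{KMV}. We include the argument.

\begin{lemma}\label{lem:gradable}
Let $\Lambda$ be a graded algebra and $\operatorname{char}\K=0$. Every indecomposable module $X$ with $\Ext^1_\Lambda(X,X)=0$ is gradable.
\end{lemma}

\begin{proof}
Let $\theta$ be the derivation of $\Lambda$ which is multiplication by $n$ on $\Lambda_n$. The rule $(x,x')b=(xb,\,x'b+x\theta(b))$ defines a self-extension of $X$. A splitting gives a linear map $\nabla:X\to X$ with $\nabla(xb)=\nabla(x)b+x\theta(b)$. The generalized eigenspaces of $\nabla$ satisfy $X_t\Lambda_n\subseteq X_{t+n}$. Since $X$ is indecomposable, the eigenvalues lie in one coset of $\Z$ in $\K$, and this gives a grading.
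\end{proof}

\section{Graded Cartan determinants}\label{sec:trace}

In this section $\Gamma$ has finite global dimension and the characteristic of $\K$ is arbitrary. Put $E=\bigoplus_i\K e_i$ and $C=(\dim e_i\Gamma e_j)_{i,j}$. We prove the following formula.

\subsection{The trace formula}

\begin{theorem}\label{thm:trace}
Every derivation $\theta$ of $\Gamma$ with $\theta(E)=0$ satisfies
\[
\sum_{i,j}(C^{-1})_{ij}\,\tr(\theta\mid e_j\Gamma e_i)=0\quad\text{in }\K.
\]
\end{theorem}

We use the following conventions. Complexes are bounded and finite dimensional, with differential $\partial$ of degree $-1$. For a map $f$ of degree $|f|$ we put $[\partial,f]=\partial f-(-1)^{|f|}f\partial$, and call $f$ \emph{closed} if $[\partial,f]=0$. The alternating trace of an endomorphism of degree zero is denoted by $\str$. It satisfies $\str(fg)=(-1)^{|f||g|}\str(gf)$, so $\str[\partial,f]=0$. For a closed endomorphism it can be computed on homology.

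An unadorned $\otimes$ means $\otimes_\Gamma$. For a complex of bimodules $U$ let $U_\natural=U/[\Gamma,U]$, and write $[u]$ for the class of $u$. A bimodule map and the map it induces on these quotients are denoted by the same letter.

\subsection{Partial traces}
Let $U$ and $W$ be complexes of projective bimodules. There is an isomorphism of complexes
\[
\sigma:(U\otimes W)_\natural\to(W\otimes U)_\natural,\qquad [u\otimes w]\mapsto(-1)^{|u||w|}[w\otimes u].
\]
The terms of $W$ are projective left modules. Choose homogeneous dual bases, that is, elements $w_t\in W$ and left linear maps $f_t:W\to\Gamma$ with $w=\sum_tf_t(w)w_t$ for all $w$. For a left linear map $g:W\to U\otimes W$ put
\[
\hs(g)=\sum_t(-1)^{|w_t|}\big[(1\otimes f_t)\,g(w_t)\big]\in U_\natural,
\]
where $(1\otimes f_t)(u\otimes w)=uf_t(w)$. This is the Hattori--Stallings trace with coefficients in $U$. It is independent of the dual bases, and it has the usual cyclic property with respect to left linear endomorphisms of $W$. In particular $\hs[\partial,g]=\partial\hs(g)$.

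\begin{definition}
Let $\rho:W\otimes U\to U\otimes W$ be a homogeneous bimodule map. Its \emph{partial trace} is the endomorphism $\Tr\rho$ of $U_\natural$ given by
\[
(\Tr\rho)[u]=\hs(\rho_u),\qquad \rho_u(w)=(-1)^{|u||w|}\rho(w\otimes u).
\]
\end{definition}

This is well defined. Indeed, for $y\in\Gamma$ we have $\rho_{yu}(w)=\rho_u(wy)$ and $\rho_{uy}(w)=\rho_u(w)y$, and these two maps have the same trace by the cyclic property. Moreover,
\begin{align}\label{eq:Trrules}
[\partial,\Tr\rho]=\Tr[\partial,\rho],\qquad \Tr\big((f\otimes1)\rho\big)=f\circ\Tr\rho
\end{align}
for every bimodule endomorphism $f$ of $U$. The first identity follows from $[\partial,\rho_u]=[\partial,\rho]_u+(-1)^{|\rho|}\rho_{\partial u}$, and the second from the definition.

\begin{lemma}\label{lem:torus}
If $\rho$ has degree zero, then
\[
\str\big(\rho\sigma\mid (U\otimes W)_\natural\big)=\str\big(\Tr\rho\mid U_\natural\big).
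\]
\end{lemma}

\begin{proof}
Only the components $W_j\otimes U_i\to U_i\otimes W_j$ of $\rho$ contribute, and on both sides they do so with the sign $(-1)^{i+j+ij}$. So we may assume that $U$ and $W$ are concentrated in degree zero. Adding direct summands and extending $\rho$ by zero, we may assume that they are free. Since only diagonal blocks contribute, we may take both to be free of rank one, say $U=\Gamma\alpha\Gamma$ and $W=\Gamma\beta\Gamma$.

By linearity it now suffices to treat the maps
\[
\rho(\beta x\otimes\alpha)=f(x)\,a\alpha b\otimes\beta c\qquad(x\in\Gamma),
\]
where $a,b,c\in\Gamma$ and $f:\Gamma\to\K$ is linear. Identify $(U\otimes W)_\natural$ with $\Gamma\otimes_\K\Gamma$ by $[\alpha y\otimes\beta x]\leftrightarrow y\otimes_\K x$. Then $\rho\sigma$ sends $y\otimes_\K x$ to $f(x)\,b\otimes_\K cya$, so its trace is $f(cba)$.

To compute $\Tr\rho$, use the left basis $(\beta x_t)$ of $W$, where $(x_t)$ is a $\K$-basis of $\Gamma$. This gives $(\Tr\rho)[\alpha y]=f(cy)[\alpha ba]$. The trace of this map is also $f(cba)$.
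\end{proof}

\subsection{Contracting the Hochschild complex}
Let $\mu:P\to\Gamma$ be the minimal projective bimodule resolution. It is finite, and
\[
P_n=\Gamma\otimes_EV_n\otimes_E\Gamma
\]
for $E$-bimodules $V_n$. Here $V_0=E$, and $\xi=1\otimes_E1\in P_0$ satisfies $\mu(\xi)=1$. We identify $V=\bigoplus_nV_n$ with a subspace of $P$. The space $V_1$ has a basis indexed by the arrows, and we choose the usual first differential, so that
\begin{align}\label{eq:d1}
\text{for each }v\in V_1\text{ there is }x\in\Gamma\text{ with }\partial v=x\xi-\xi x.
\end{align}
The complex $P\otimes P$ is also a projective bimodule resolution of $\Gamma$. The complex $S_i\otimes P=e_iV\otimes_E\Gamma$ resolves $S_i$, and therefore
\begin{align}\label{eq:inverse}
\sum_n(-1)^n\dim e_iV_ne_j=(C^{-1})_{ij}.
\end{align}

\begin{lemma}\label{lem:diagonal}
There is a chain map of bimodule complexes $\delta:P\to P\otimes P$ with $\delta(\xi)=\xi\otimes\xi$ and
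\[
\delta(v)-\xi\otimes v-v\otimes\xi\ \in\ P_{>0}\otimes P_{>0}\qquad\text{for all }v\in V_{>0}.
\]
In particular $(\mu\otimes1)\delta=1=(1\otimes\mu)\delta$.
\end{lemma}

\begin{proof}
On $V_1$ put $\delta(v)=\xi\otimes v+v\otimes\xi$. Then $\partial\delta(v)=\delta(\partial v)$ by \eqref{eq:d1}. Let $n\geq2$, suppose that $\delta$ is defined in degrees below $n$, and let $v$ run through a basis of $e_iV_ne_j$. All elements below are chosen in the $(e_i,e_j)$-components.

Choose $y\in(P\otimes P)_n$ with $\partial y=\delta(\partial v)$, and let $y_{m,n-m}\in P_m\otimes P_{n-m}$ be its components. The element $(\mu\otimes1)y-v$ is a cycle of $P_n$, so it equals $\partial z$ for some $z$. After subtracting $\partial(\xi\otimes z)$ from $y$, we have $(\mu\otimes1)y=v$. Then $y_{0,n}-\xi\otimes v$ lies in the kernel of $\mu\otimes1$, so it equals $(\partial\otimes1)z'$ with $z'\in P_1\otimes P_n$. After subtracting $\partial z'$, we have $y_{0,n}=\xi\otimes v$.

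These corrections change only $y_{0,n}$ and $y_{1,n-1}$. The symmetric corrections achieve $y_{n,0}=v\otimes\xi$ and change only $y_{n,0}$ and $y_{n-1,1}$. As $n\geq2$, they leave $y_{0,n}$ alone. Put $\delta(v)=y$.
\end{proof}

The chain maps $\mu\otimes1$ and $1\otimes\mu$ from $P\otimes P$ to $P$ both lift the identity of $\Gamma$. Fix a bimodule map $\gamma:P\otimes P\to P$ of degree one with
\begin{align}\label{eq:gamma}
[\partial,\gamma]=\mu\otimes1-1\otimes\mu .
\end{align}
Define an endomorphism $\pi$ of $P_\natural$ as follows. It is zero in positive degrees. For $u\in P_0$ with $\mu(u)\equiv\sum_iy_ie_i$ modulo $\rad\Gamma$, where $y_i\in\K$, put $\pi[u]=\sum_iy_i[\xi e_i]$.

\begin{lemma}\label{lem:contraction}
The map $h=\Tr(\delta\gamma)$ satisfies $[\partial,h]=1-\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:Trrules} and \eqref{eq:gamma},
\[
[\partial,h]=\Tr\big(\delta(\mu\otimes1)\big)-\Tr\big(\delta(1\otimes\mu)\big).
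\]
Write $\delta(u)=\sum u'\otimes u''$. The first term sends $[u]$ to the trace of $w\mapsto\mu(w)\delta(u)$. This is
\[
\sum_t\sum\,[\mu(w_t)\,u'f_t(u'')]=\sum\,[u'\mu(u'')]=[u].
\]

The second term sends $[u]$ to the trace of $w\mapsto\delta(w)y$, where $y=\mu(u)$. So it is zero in positive degrees. For $u\in P_0$, only the components $P_n\to P_0\otimes P_n$ contribute. By Lemma \ref{lem:diagonal} they send $w\in V\otimes_E\Gamma$ to $\xi\otimes wy$. Take dual bases coming from $\K$-bases of the spaces $e_iV_n\otimes_E\Gamma$. The trace becomes
\[
\sum_i\str\big(y\mid e_iV\otimes_E\Gamma\big)\,[\xi e_i],
\]
with $y$ acting on the right. Since $e_iV\otimes_E\Gamma$ resolves $S_i$, the $i$-th coefficient is $\tr(y\mid S_i)=y_i$. So the second term is $\pi$.
\end{proof}

In particular $P_\natural$ has no homology in positive degrees, which recovers a theorem of Keller \cite{Ke}. It follows that
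\begin{align}\label{eq:hopf}
\str(fg)=0\quad\text{for closed endomorphisms }f,g\text{ of }P_\natural\text{ of degrees }1,-1,
\end{align}
because $fg$ acts as zero on homology.

\subsection{Proofs of the trace formula and of Theorem \ref{thmB}}
Let $\theta$ be a derivation with $\theta(E)=0$. Define operators $\nabla$ and $\nabla'$ on $P$ by
\[
\nabla(xvy)=\theta(x)vy,\qquad\nabla'(xvy)=xv\theta(y)\qquad(x,y\in\Gamma,\ v\in V).
\]
The operator $\nabla$ is right linear and satisfies $\nabla(xu)=\theta(x)u+x\nabla(u)$. The operator $\nabla'$ has the symmetric properties. Hence
\[
L=\nabla\partial-\partial\nabla,\qquad R=\nabla'\partial-\partial\nabla'
\]
are closed bimodule endomorphisms of $P$ of degree $-1$.

\begin{proposition}\label{prop:key}
On $P_\natural$ we have $\str(hL)=0=\str(hR)$.
\end{proposition}

\begin{proof}
Since $\nabla$ is right linear, $\nabla\otimes1$ is defined on $P\otimes P$. Put
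\[
\delta'=(\nabla\otimes1)\delta-\delta\nabla .
\]
This is a bimodule map of degree zero, and
\begin{align}\label{eq:deltaprime}
[\partial,\delta']=\delta L-(L\otimes1)\delta .
\end{align}
For $v\in V$ we have $\delta'(v)=(\nabla\otimes1)\delta(v)$, and $\nabla\otimes1$ kills $\xi\otimes v$ and $v\otimes\xi$. So by Lemma \ref{lem:diagonal} the image of $\delta'$ lies in $P_{>0}\otimes P_{>0}$.

On $(P\otimes P)_\natural$ we have $(\mu\otimes1)\sigma=1\otimes\mu$ and $(1\otimes\mu)\sigma=\mu\otimes1$. Thus $[\partial,\gamma\sigma]=1\otimes\mu-\mu\otimes1$, and therefore
\[
[\partial,\gamma\sigma]\,\delta=0,\qquad[\partial,\gamma\sigma]\,\delta'=0 .
\]
The first equation says that $\gamma\sigma\delta$ is closed. Hence $\str(\gamma\sigma\delta L)=0$ by \eqref{eq:hopf}. The second equation and \eqref{eq:deltaprime} now give
\[
0=\str[\partial,\gamma\sigma\delta']=-\str\big(\gamma\sigma[\partial,\delta']\big)=\str\big(\gamma\sigma(L\otimes1)\delta\big).
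\]
Apply Lemma \ref{lem:torus} to $\rho=(L\otimes1)\delta\gamma$, whose partial trace is $Lh$ by \eqref{eq:Trrules}. We obtain
\[
0=\str\big(\gamma\sigma(L\otimes1)\delta\big)=-\str(\rho\sigma)=-\str(Lh)=\str(hL).
\]

Finally, regard $P$ as a bimodule resolution of $\Gamma^{\op}$. This preserves \eqref{eq:d1}, the complex $P_\natural$ and the map $\pi$, and it exchanges $L$ and $R$. So there is a map $h'$ with $[\partial,h']=1-\pi$ and $\str(h'R)=0$. Since $h-h'$ is closed, \eqref{eq:hopf} gives $\str(hR)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
We have
\[
P_\natural=\bigoplus_{i,j}e_iVe_j\otimes_\K e_j\Gamma e_i .
\]
Let $\vartheta$ be the operator $[vy]\mapsto[v\theta(y)]$ on this space. By \eqref{eq:inverse}, the sum in the theorem is $\str\vartheta$.

If $\partial v=\sum av'b$, then $\partial[vy]=\sum[v'bya]$. The Leibniz rule gives $\vartheta\partial-\partial\vartheta=L+R$. By Proposition \ref{prop:key} and Lemma \ref{lem:contraction},
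\[
0=\str\big(h(\vartheta\partial-\partial\vartheta)\big)=-\str\big((\partial h+h\partial)\vartheta\big)=\str(\pi\vartheta)-\str\vartheta .
\]
Since $\theta(E)=0$, we have $\vartheta\pi=0$. Thus $\str(\pi\vartheta)=0$, and so $\str\vartheta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $r$ be as in \eqref{eq:unit}, and let $\theta$ be multiplication by $n$ on $\Gamma_n$. Taking the logarithmic derivative of the determinant at $q=1$, we get
\[
r=\sum_{i,j}(C^{-1})_{ij}\,\frac{dC_{ji}}{dq}(1).
\]
The image of $\frac{dC_{ji}}{dq}(1)$ in $\K$ is $\tr(\theta\mid e_j\Gamma e_i)$. By Theorem \ref{thm:trace} the image of $r$ in $\K$ is zero. In characteristic zero this means $r=0$.
\end{proof}

\begin{remark}\label{rem:charp}
In characteristic $p$ the same proof shows that $p$ divides $r$.
\end{remark}

\section{Invariance of the defect}\label{sec:defect}

Throughout this section $\operatorname{char}\K=0$.

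\subsection{Graded dominant Auslander-regular algebras}
Let $\Gamma$ be graded and dominant Auslander-regular. Grade $P_i$ and $I_i$ so that the top of $P_i$ and the socle of $I_i$ lie in degree zero. The resolution in Proposition \ref{prop:CIM} becomes
\begin{align}\label{eq:gradedres}
0\to P_{\varphi(i)}\sh{\lambda_i}\to Q_{d_i-1}\to\cdots\to Q_0\to I_i\to0
\end{align}
for some integer $\lambda_i$. If $d_i=0$, it reads $I_i\cong P_{\varphi(i)}\sh{\lambda_i}$.

\begin{proposition}\label{prop:balance}
We have $\sum_i\lambda_i=0$.
\end{proposition}

\begin{proof}
The Grothendieck group of graded $\Gamma$-modules is free over $\Z[q,q^{-1}]$ on the classes $[S_i]$, where $q[X]=[X\sh1]$. In this group
\[
[P_i]=\sum_jC_{ij}(q)[S_j],\qquad[I_i]=\sum_jC_{ji}(q^{-1})[S_j].
\]
By Theorem \ref{thmB} the two matrices have the same determinant. So $\bigwedge_i[I_i]=\bigwedge_i[P_i]$ in the top exterior power.

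If $d_i=0$, then $[I_i]=q^{\lambda_i}[P_{\varphi(i)}]$. If $d_i>0$, then by \eqref{eq:gradedres} the class $[I_i]$ differs from $(-1)^{d_i}q^{\lambda_i}[P_{\varphi(i)}]$ by a linear combination of the classes $[I_j]$ with $d_j=0$. Hence $\bigwedge_i[I_i]=\pm q^{\sum_i\lambda_i}\bigwedge_i[P_i]$, and the claim follows.
\end{proof}

\subsection{Slopes over selfinjective algebras}
Let $\Lambda$ be a graded, connected, selfinjective algebra which is not simple. Let $a_i$ be the degree of the socle of $e_i\Lambda$. The Gorenstein parameter is
\[
a=\frac1{\rank\Lambda}\sum_ia_i .
\]
If the grading is nonnegative and nontrivial, then all $a_i\geq0$. Moreover the highest nonzero component of $\Lambda$ is an ideal and meets the socle, so $a>0$.

The Nakayama functor $\nu$ is an exact autoequivalence of the category of graded modules. It commutes with the syzygy operator $\Omega$. The \emph{support} of a graded module is the set of degrees in which it is nonzero.

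\begin{lemma}\label{lem:nu}
Let $N$ be the order of the Nakayama permutation. Then $\nu^N$ translates the support of every graded module by $-Na$.
\end{lemma}

\begin{proof}
If $S_j\sh{a_i}$ is the socle of $e_i\Lambda$, then $\nu(e_j\Lambda)\cong e_i\Lambda\sh{-a_i}$, and so $\nu S_j\cong S_i\sh{-a_i}$. Thus $\nu^NS_j\cong S_j\sh{-c_j}$ with $\sum_jc_j=N\sum_ia_i$. The finite dimensional graded space $\Ext^1_\Lambda(S_i,S_j)$ is isomorphic to its shift by $c_i-c_j$. Hence $c_i=c_j$ whenever it is nonzero. Since $\Lambda$ is connected, all $c_j$ equal $Na$. The claim follows because $\nu$ is exact.
\end{proof}

\begin{definition}
A graded $\Lambda$-module $X$ has \emph{slope} $\omega$ if there is a constant $c$ such that the support of $\Omega^nX$ lies in $[n\omega-c,n\omega+c]$ for all $n\geq0$.
\end{definition}

A non-projective module has at most one slope. The definition is unchanged if $\Omega^nX$ is replaced by its top, which is $\Tor_n^\Lambda(X,\Lambda/\rad\Lambda)$. So if two terms of a short exact sequence have slope $\omega$, then so does the third.

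\begin{lemma}\label{lem:slope}
Let $M$ be a graded generator such that $\End_\Lambda(M)$ has finite global dimension. Suppose that each indecomposable summand of $M$ has a slope. Then there is a number $\omega$ such that all graded $\Lambda$-modules have slope $\omega$.
\end{lemma}

\begin{proof}
For a module $Z$, take a finite projective resolution of $\Hom_\Lambda(M,Z)$ over $\End_\Lambda(M)$ and evaluate it at the summand $\Lambda$ of $M$. This gives a finite resolution of $Z$ by modules in $\add M$, which can be taken graded if $Z$ is graded. It therefore suffices to show that all non-projective indecomposable summands of $M$ have the same slope. We also see that they generate the triangulated category $\stmod\Lambda$.

Suppose that $X$ and $Y$ have different slopes, and fix $i,j\in\Z$. The degree $j$ part of $\underline{\Hom}(X,\Omega^iY)$ is isomorphic to the degree $j$ part of $\underline{\Hom}(\Omega^nX,\Omega^{n+i}Y)$. For large $n$ the latter vanishes, because the two supports are far apart. Hence $\underline{\Hom}(X,\Omega^iY)=0$ for all $i$.

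Grouping the summands of $M$ by slope thus decomposes $\stmod\Lambda$ into a product of triangulated categories. Each simple module lies in one factor. Since $\Lambda$ is connected, the simple modules are linked by nonzero $\Ext^1$-groups, so they all lie in the same factor. They generate $\stmod\Lambda$, so only one slope occurs.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We keep the assumptions on $\Lambda$ and prove a more general statement first.

\begin{theorem}\label{thm:average}
Let $M$ be a basic gradable generator of $\Lambda$ such that $\Gamma=\End_\Lambda(M)$ is dominant Auslander-regular. Then all graded $\Lambda$-modules have a common rational slope $\omega$, and
\[
\omega\cdot\sum_i\pdim_\Gamma I_i=a\cdot\rank\Gamma .
\]
\end{theorem}

\begin{proof}
Grade the indecomposable summands $X_1,\dots,X_s$ of $M$. Then $\Gamma$ is graded, $P_i=\Hom_\Lambda(M,X_i)$, and $I_i$ is the $\K$-dual of $\Hom_\Lambda(X_i,M)$. Since $\Lambda$ is selfinjective, $P_i$ is injective if and only if $X_i$ is projective, and the same condition characterizes when $I_i$ is projective. Evaluating \eqref{eq:gradedres} at $\Lambda$ gives an exact sequence
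\[
0\to X_{\varphi(i)}\sh{\lambda_i}\to J_{d_i-1}\to\cdots\to J_0\to\nu X_i\to0
\]
with all $J_j$ projective. If $d_i>0$, both end terms are indecomposable and non-projective. So in all cases
\begin{align}\label{eq:step}
X_{\varphi(i)}\sh{\lambda_i}\cong\Omega^{d_i}\nu X_i .
\end{align}

Let $O$ be an orbit of $\varphi$, and put $d_O=\sum_{i\in O}d_i$ and $\lambda_O=\sum_{i\in O}\lambda_i$. Iterating \eqref{eq:step} gives
\[
\nu^{|O|}\Omega^{d_O}X_i\cong X_i\sh{\lambda_O}\qquad(i\in O).
\]
By Lemma \ref{lem:nu}, for $m,t\geq0$ the support of $\Omega^{mNd_O+t}X_i$ is the support of $\Omega^tX_i$ translated by $mN(\lambda_O+|O|a)$. If $d_O=0$, this forces $\lambda_O+|O|a=0$. If $d_O>0$, it shows that $X_i$ has the rational slope $(\lambda_O+|O|a)/d_O$.

By Lemma \ref{lem:slope} all graded modules have one slope $\omega$. It is rational, because $M$ is not projective. For every orbit we now have
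\[
\lambda_O=\omega\,d_O-a\,|O| .
\]
Summing over the orbits and applying Proposition \ref{prop:balance} proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $a\neq0$, the algebra $\Lambda$ is not simple. Since $d\geq2$, we have $\Ext^1_\Lambda(M,M)=0$, so $M$ is gradable by Lemma \ref{lem:gradable}. Theorem \ref{thm:average} and \eqref{eq:sumd} give
\[
\omega\,(d+1)\defect\Gamma=a\rank\Gamma .
\]
Hence $\omega\neq0$ and $\defect\Gamma\neq0$, and so $\gldim\Gamma=d+1$. The number $\omega$ is the slope of the simple $\Lambda$-modules, so it depends only on the graded algebra $\Lambda$. This proves (1) and (2). Substituting $\defect\Gamma=\rank\Gamma-\rank\Lambda$ gives
\[
(d+1-\kappa)\rank\Gamma=(d+1)\rank\Lambda,
\]
which is the last statement.
\end{proof}

\begin{corollary}
Let $\Lambda$ be as in Theorem \ref{thmA}, with simple modules of slope $\omega\neq0$, and put $\kappa=a/\omega$. If $\Lambda$ has a $d$-cluster-tilting module with $d\geq2$, then
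\[
\frac{\kappa\,\rank\Lambda}{d+1-\kappa}
\]
is a positive integer, namely the defect of the corresponding higher Auslander algebra.
\end{corollary}

\begin{example}
Put $n=\rank\Lambda$.
\begin{enumerate}
\item Let $\Lambda$ be a selfinjective Nakayama algebra of Loewy length $\ell\geq2$, graded by path length. Then $a=\ell-1$ and $\omega=\ell/2$, so
\[
\defect\Gamma=\frac{2n(\ell-1)}{(d-1)\ell+2}.
\]
The denominator is the number which appears in the criterion of \cite{DI}, recalled in \ref{F1} below.

\item Let $\Lambda$ be a preprojective algebra of Dynkin type with Coxeter number $c\geq3$, graded by path length. Then $a=c-2$ and $\omega=c/3$. For $d=2$ we get $\rank\Gamma=nc/2$, the number of positive roots, as in \cite{GLS}.

\item Let $A$ be a connected algebra of finite global dimension whose Serre functor $\mathbb S$ satisfies $\mathbb S^\ell\cong[m]$. Let $\Lambda$ be its trivial extension, graded with $\Lambda_0=A$ and the dual of $A$ in degree one. Then $a=1$. Happel's equivalence identifies $\mathbb S$ with $\Omega\sh{-1}$, see \cite[\S2.3]{CDIM}, so $\omega=\ell/(m+\ell)$. Every basic $d$-cluster-tilting $\Lambda$-module with $d\geq2$ therefore has exactly
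\[
\frac{n(m+\ell)}{d\ell-m}
\]
non-projective summands. This family contains many wild algebras \cite{CDIM}.
\end{enumerate}
\end{example}

\section{Blocks of finite groups}\label{sec:blocks}

Now $\K$ has characteristic $p$, and $B$ is a block of a group algebra $\K G$ with defect group $D\neq1$. Let $\cO$ be the ring of Witt vectors of $\K$, and let $\Irr(B)$ be the set of ordinary irreducible characters of $B$. A character is \emph{$p$-rational} if its values lie in a field generated by a root of unity of order prime to $p$.

\subsection{Counting summands by characters}

\begin{proposition}\label{prop:characters}
Let $M$ be a basic $d$-cluster-tilting $B$-module with $d\geq3$. Then $M$ has exactly $|\Irr(B)|$ indecomposable summands, and every character in $\Irr(B)$ is $p$-rational.
\end{proposition}

\begin{proof}
Let $X_1,\dots,X_s$ be the indecomposable summands of $M$. Since $\Ext^2(X_i,X_i)=0$, Green's lifting theorem \cite{Gr} gives an $\cO G$-lattice $\widetilde X_i$ with reduction $X_i$. Let $\chi_i\in\Z\Irr(B)$ be its character.

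Apply $\Hom_{\cO G}(\widetilde X_i,-)$ to $0\to\widetilde X_j\xrightarrow{p}\widetilde X_j\to X_j\to0$. Since $\Ext^1_{\K G}(X_i,X_j)=0$, Nakayama's lemma gives $\Ext^1_{\cO G}(\widetilde X_i,\widetilde X_j)=0$. Consequently
\[
\dim\Hom_{\K G}(X_i,X_j)=\operatorname{rk}_\cO\Hom_{\cO G}(\widetilde X_i,\widetilde X_j)=\langle\chi_i,\chi_j\rangle .
\]
So the Gram matrix of $\chi_1,\dots,\chi_s$ is the Cartan matrix of $\End_B(M)$. This algebra has finite global dimension, so the determinant is $\pm1$. Hence the $\chi_i$ form a basis of a unimodular sublattice $H$, and $\Z\Irr(B)=H\oplus H^\perp$.

An irreducible character has norm one, so it lies in $H$ or in $H^\perp$. It is a constituent of the character of some indecomposable projective lattice of the block, and that character is one of the $\chi_i$. So it lies in $H$. Thus $H=\Z\Irr(B)$ and $s=|\Irr(B)|$.

In particular all characters of $B$ take values in $\cO$. Since $p$ is unramified in $\cO$, they are $p$-rational.
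\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
We use the following known results. General facts on blocks can be found in \cite{Li}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A connected selfinjective Nakayama algebra of rank $n$ and Loewy length $\ell\geq2$ has a $d$-cluster-tilting module if and only if $(d-1)\ell+2$ divides $2n$ or $tn$, where $t=\gcd(d+1,2(\ell-1))$ \cite[Theorem 5.1]{DI}.
\item\label{F2} If a selfinjective algebra has a $d$-cluster-tilting module with $d\geq2$, then all its modules have complexity at most one \cite{EH}.
\item\label{F3} If $D$ is cyclic, then $\rank B$ divides $p-1$, and $B$ is derived equivalent to the selfinjective Nakayama algebra of the same rank and of Loewy length $|D|$ \cite{Ri}.
\item\label{F4} If $D$ is generalized quaternion, then $\Omega^4X\cong X$ for all indecomposable non-projective $B$-modules \cite{Er}. If $|D|\geq16$, some character in $\Irr(B)$ is not $2$-rational \cite{Ol}. If $|D|=8$, then either $\rank B=3$ or $B$ is Morita equivalent to $\K D$ \cite{Er,Ol}.
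\item\label{F5} All blocks of rank three with quaternion defect group of order $8$ are derived equivalent \cite{Ho}. One of them, the principal block of $SL_2(5)$, has a $3$-cluster-tilting module \cite{BM}.
\end{enumerate}
Derived equivalent selfinjective algebras have triangle equivalent stable categories \cite{Ri}. So they have $d$-cluster-tilting modules for the same values of $d$.

\begin{proof}[Proof of Theorem \ref{thmC}]
The last assertion is Proposition \ref{prop:characters}. The block $B$ has a module with vertex $D$ and trivial source, whose complexity is the $p$-rank of $D$. By \ref{F2}, we only need to consider cyclic and generalized quaternion defect groups.

\smallskip
\emph{Case 1: $D$ is cyclic.} Put $n=\rank B$ and $\ell=|D|=mn+1$. By \ref{F1} and \ref{F3}, we must decide when
\[
A=(d-1)\ell+2=(d-1)mn+d+1
\]
divides $2n$ or $tn$. If $A$ divides $2n$, then $A=2n$, which forces $d=2$, $m=1$, $n=3$ and $\ell=4$. This is impossible, since $n$ divides $p-1$. So suppose that $tn=jA$. Then $jm(d-1)<t\leq d+1$.

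If $d\geq3$, this gives $j=m=1$, and $t=d+1$ because $t$ divides $d+1$. Hence $d+1=2n$ and $|D|=n+1$. Since $n$ divides $p-1$, we are in case (1).

If $d=2$, then $t=3$ and $3n=j(mn+3)$ with $jm\leq2$. The solutions are $(j,m,n)=(1,2,3)$ and $(2,1,6)$. Both have $\ell=7$, so we are in case (2).

Conversely, in cases (1) and (2) the number $A$ divides $tn$.

\smallskip
\emph{Case 2: $D$ is generalized quaternion.} Let $M$ be $d$-cluster-tilting, and let $X$ be a non-projective indecomposable summand of $M$. Since $B$ is symmetric, the ungraded form of \eqref{eq:step} gives $\Omega^{d+1}X\in\add M$. If $d=2$, then $\Omega^{-1}X\cong\Omega^3X$ lies in $\add M$, which contradicts $\Ext^1(\Omega^{-1}X,X)\neq0$. Moreover
\[
\Ext^3(X,X)\cong\underline{\Hom}(X,\Omega X)
\]
is dual to $\underline{\End}(X)\neq0$, so $d\leq3$. Thus $d=3$.

Proposition \ref{prop:characters} and \ref{F4} now give $|D|=8$. Suppose that $B$ is Morita equivalent to $\K D$, and regard $X$ as a $\K D$-module. Then $H^1(D,X^*\otimes_\K X)=0$. A module over a $p$-group with vanishing first cohomology is free. Hence $X$, a summand of $X\otimes_\K X^*\otimes_\K X$, is projective, which is a contradiction. So $\rank B=3$, and we are in case (3). The converse is \ref{F5}.
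\end{proof}

\subsection{A further question}
We have not settled the numerical question for arbitrary algebras. Theorem \ref{thm:average} gives no information when $a=\omega=0$, in particular for the trivial grading, and its proof uses that the base algebra is selfinjective.

The restriction on the characteristic leads to a question of independent interest: does Theorem \ref{thmB} hold in characteristic $p$? By Remark \ref{rem:charp}, the exponent $r$ in a counterexample would be a nonzero multiple of $p$. If it were odd, the double covering of $\Gamma$ defined by the grading would have Cartan determinant $\det C_\Gamma(1)\det C_\Gamma(-1)=-1$, and so would disprove the Cartan determinant conjecture.

\end{document}
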